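\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Large Deviations and Importance Sampling for Slow-Fast Motion from One Martingale Estimate}
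\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Spiliopoulos' large deviations principle for fully
dependent slow-fast diffusions with small noise and periodic fast motion, and of
the accompanying bound for importance sampling. In all three regimes both results
follow from one pathwise estimate: the exponential functional built from a smooth
test function and the effective Hamiltonian equals a Girsanov density, up to a
subexponential factor. The estimate is proved by adding the exponentials of
finitely many frozen correctors. A linear test function then gives the large
deviations upper bound, a quadratic one gives the lower bound, and a subsolution
gives the bound on the second moment. We use neither limit theorems for controlled
processes nor viscosity solutions. The proof also removes the structural
restriction that the original theorem imposes in the third regime, as had been
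conjectured.
\end{abstract}

\textbf{Keywords}: large deviations, slow-fast motion, exponential martingale, cell problem, importance sampling.

\textbf{AMS}: 60F10, 60H10, 65C05

\section{Introduction}

This paper concerns a slow motion $X^\eps\in\R^m$ and a fast motion
$Y^\eps\in\R^n$ that solve, on $[0,T]$,
\begin{equation}\label{Eq:Main}
\begin{aligned}
dX^\eps_t&=\Big[\frac{\eps}{\delta}b+c\Big]dt+\sqrt{\eps}\,\sigma\,dW_t,
& X^\eps_0&=x_0,\\
dY^\eps_t&=\frac1\delta\Big[\frac{\eps}{\delta}f+g\Big]dt
+\frac{\sqrt\eps}{\delta}\big[\tau_1\,dW_t+\tau_2\,dB_t\big],
& Y^\eps_0&=y_0 .
\end{aligned}
\end{equation}
All coefficients are evaluated at $(X^\eps_t,Y^\eps_t)$ and are periodic in the
fast variable. The processes $W,B$ are independent $\kappa$-dimensional Wiener
processes, and $\delta=\delta(\eps)\downarrow0$ as $\eps\downarrow0$. The ratio
$\gamma_\eps=\eps/\delta$ distinguishes three regimes:
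\begin{equation*}
\gamma=\lim_{\eps\downarrow0}\gamma_\eps=
\begin{cases}
\infty&\text{in Regime 1},\\
\text{a number in }(0,\infty)&\text{in Regime 2},\\
0&\text{in Regime 3}.
\end{cases}
\end{equation*}

Spiliopoulos \cite{S} proved two main results for \eqref{Eq:Main}. The first is a
large deviations principle for $X^\eps$ \cite[Theorems 3.3 and 3.4]{S}. The second
bounds the second moment of importance sampling estimators built from subsolutions
\cite[Theorem 4.3, made precise in Theorems 4.6, 4.8 and 4.10]{S}. In Regime 3 one
half of the large deviations principle is proved there only if $m=n=1$, or if
$g,\tau_1,\tau_2$ do not depend on $x$. Both \cite{S} and its predecessor \cite{DS}
conjecture that such a restriction is unnecessary. We prove both results, without
the restriction.

The existing proofs are of several kinds. The weak convergence method of
\cite{DS,DSW,S} starts from a variational representation and proves an averaging
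theorem for controlled processes. It then needs nearly optimal feedback controls
that are regular in $x$, and this is the source of the restriction in Regime 3. The
Hamilton--Jacobi method of Feng and Kurtz \cite{FK} passes through viscosity
solutions, a comparison principle, and a control representation of the limit. It is
applied to slow-fast systems in \cite{KS}. A related PDE argument in \cite{BCG}
covers three regimes for the law at a fixed time, when the fast motion does not
depend on the slow one. Freidlin and Sowers \cite{FS} treat the three regimes for
periodic coefficients independent of $x$. For Regime 2, see also Veretennikov
\cite{V} and Puhalskii \cite{P}. We are not aware of an earlier proof of the
unrestricted statement in Regime 3.

Our argument is as follows. Let $H(x,p)$ be the effective Hamiltonian, defined in
\eqref{Eq:H} below. For a test function $F(t,x)$ and a continuous path $\phi$ put
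\begin{equation}\label{Eq:Lambda}
\Lambda^F_t(\phi)=F(t,\phi_t)-F(0,\phi_0)
-\int_0^t\big[\partial_sF(s,\phi_s)+H(\phi_s,\nabla_xF(s,\phi_s))\big]ds .
\end{equation}
Proposition \ref{P:Key} says that $\exp\{\Lambda^F_t(X^\eps)/\eps\}$ is a martingale
of mean one, up to a factor that lies between $e^{-\eta/\eps}$ and $e^{\eta/\eps}$,
with $\eta$ as small as we please. We use it three times.
\begin{enumerate}
\item With $F=p_t\cdot x$, Markov's inequality bounds from above the probability of
a tube around a path $\phi$.
\item With $F=-K|x-\phi_t|^2$, the martingale is tiny on paths that leave the tube.
On the other paths Fenchel's inequality bounds it in terms of the action of $\phi$.
Since its mean is one, the tube cannot be too improbable.
\item With $F$ equal to minus a subsolution, the martingale is essentially the
likelihood ratio of the importance sampling scheme.
\end{enumerate}
No law of large numbers under a tilted measure is needed, and $H$ need not be
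differentiable. Besides It\^o calculus and convex duality, we use three textbook
facts on linear elliptic equations and a measurable selection theorem. No result of
\cite{DS,DSW,S} is used.

Several ingredients are borrowed. Perturbed test functions come from homogenization
theory \cite{E}, and their exponential form is central in \cite{FK}. Identifying an
action functional from exponential martingales is the method of \cite{P}. The
principal eigenvalue appears as the Hamiltonian in \cite{FS,V,BCG}. Its duality with
stationary measures, and the mollification in Lemma \ref{L:Corrector}, are familiar
from Aubry--Mather theory \cite{CIPP,G}. Quadratic penalties are a standard device
for viscosity solutions. Subsolutions as a design tool are due to Dupuis and Wang
\cite{DW}, who also smooth them by taking logarithms of sums of exponentials. For a
pathwise bound on a likelihood ratio by a subsolution, see \cite{DHN}. What we add
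is the use of such sums to glue frozen correctors into a two-sided pathwise
estimate, and the direct passage from that estimate to the theorems.

Section \ref{S:Notation} lists the assumptions and the cited facts. Sections
\ref{S:LDP} and \ref{S:IS} prove the two main results. Section \ref{S:Example} gives
an example in Regime 3, and Section \ref{S:Conclusions} concludes.

\section{Notation and assumptions}\label{S:Notation}

Let $\cY$ be the $n$-dimensional torus of periods and let $\cZ=\R^{2\kappa}$. We write
\[
Z=(W,B),\qquad \tau=(\tau_1,\tau_2),\qquad a=\tau\tau^T,\qquad
\cL_x=f(x,\cdot)\cdot\nabla_y+\tfrac12a(x,\cdot):\nabla_y^2,
\]
where the colon denotes the entrywise inner product of matrices. The uniform norm is
$\|\cdot\|$. A term $o(1)$ may be random and may depend on time, but it is always
bounded by a deterministic number that tends to $0$ with $\eps$. The terms $O(\cdot)$
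are understood in the same way. The two conditions below are those of \cite{S}.

\begin{condition}\label{C:1}
The coefficients $b,c,\sigma,f,g,\tau_1,\tau_2$ on $\R^m\times\cY$ are bounded, of
class $\cC^2$ in $x$ and of class $\cC^1$ in $y$, with bounded continuous
derivatives. The matrices $\sigma\sigma^T$ and $a$ are uniformly positive definite.
\end{condition}

We need the following classical facts. Let $\mathcal A$ be a uniformly elliptic
second order operator in nondivergence form, with bounded Lipschitz coefficients and
no term of order zero. Let $V$ be bounded and Lipschitz, and let $0<\alpha<1$.
\begin{itemize}
\item[(E1)] On $\cY$, the operator $\mathcal A$ has a unique invariant probability
measure $\nu$. It has full support, and $\mathcal A\zeta=V-\int V d\nu$ has a solution
$\zeta\in\cC^2(\cY)$. This is the Fredholm alternative \cite[Chapter 3]{BLP}.
\item[(E2)] On $\cY$, the operator $\mathcal A+V$ has a real eigenvalue with a strictly
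positive eigenfunction in $\cC^{2,\alpha}(\cY)$. This is the Krein--Rutman theorem
\cite[Chapter 4]{Pi}.
\item[(E3)] A positive $\cC^{2,\alpha}_{\rm loc}$ solution of $(\mathcal A+V)\psi=0$ on
$\R^n$ satisfies $|\nabla\psi|+|\nabla^2\psi|\le C\psi$. Here $C$ depends only on $n$,
the ellipticity constant, and the uniform and Lipschitz norms of $V$ and the
coefficients. This is the interior Schauder estimate followed by Harnack's
inequality \cite[Theorems 6.2 and 8.20]{GT}.
\end{itemize}
Let $\mu(dy|x)$ be the invariant measure of $\cL_x$.

\begin{condition}\label{C:2}
In Regime 1, $\int_\cY b(x,y)\mu(dy|x)=0$ for all $x$.
\end{condition}

Both conditions are in force throughout. In Regime 1 let $\chi(x,y)\in\R^m$ solve
\[
\cL_x\chi=-b,\qquad \int_\cY\chi(x,y)\mu(dy|x)=0 .
\]
The function $\chi$ is of class $\cC^2$, and it is bounded together with its
derivatives up to order two. This standard fact \cite[Chapter 3]{BLP} is also part
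of the set-up of \cite{S}.

\begin{definition}
For $z\in\cZ$ let $\lambda_i(x,y,z)=\hat c(x,y)+\hat\sigma(x,y)z$, and define
$\cL^i_{z,x}$, by
\[
\begin{array}{llll}
i=1:&\hat c=c+\dfrac{\partial\chi}{\partial y}g,\quad
&\hat\sigma=(\sigma,0)+\dfrac{\partial\chi}{\partial y}\tau,\quad
&\cL^i_{z,x}=\cL_x,\\[3mm]
i=2,3:&\hat c=\gamma b+c,&\hat\sigma=(\sigma,0),
&\cL^i_{z,x}=\gamma\cL_x+(g+\tau z)\cdot\nabla_y .
\end{array}
\]
\end{definition}

\begin{definition}[\cite{DS,S}]\label{D:Viable}
Let $\phi:[0,T]\to\R^m$ be absolutely continuous. Let $\rP$ be a measure on
$\cZ\times\cY\times[0,T]$ whose last marginal is Lebesgue measure, with
$\int|z|^2d\rP<\infty$. The pair $(\phi,\rP)$ is \emph{viable} in Regime $i$ if, for
all $t\in[0,T]$ and $\xi\in\cC^2(\cY)$,
\[
\phi_t=x_0+\int_{\cZ\times\cY\times[0,t]}\lambda_i(\phi_s,y,z)\,\rP(dz\,dy\,ds),\qquad
\int_{\cZ\times\cY\times[0,t]}\cL^i_{z,\phi_s}\xi(y)\,\rP(dz\,dy\,ds)=0 .
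\]
\end{definition}

In Regime 3, \cite{S} tests against $\cC^1(\cY)$, which is equivalent by density.

\section{Large deviations principle}\label{S:LDP}

\begin{theorem}\label{T:LDP}
Assume Condition \ref{C:1} and, in Regime 1, Condition \ref{C:2}. In Regime
$i\in\{1,2,3\}$ define, for $\phi\in\cC([0,T];\R^m)$,
\[
S^i(\phi)=\inf\Big\{\frac12\int|z|^2\,\rP(dz\,dy\,dt):(\phi,\rP)\text{ is viable}\Big\},
\qquad\inf\emptyset=\infty .
\]
Let $h$ be a bounded continuous function on $\cC([0,T];\R^m)$. Then:
\begin{enumerate}
\item[(i)] the sets $\{S^i\le s\}$, $s<\infty$, are compact;
\item[(ii)] $\liminf_{\eps\downarrow0}-\eps\ln\E e^{-h(X^\eps)/\eps}\ge\inf_\phi[S^i(\phi)+h(\phi)]$;
\item[(iii)] $\limsup_{\eps\downarrow0}-\eps\ln\E e^{-h(X^\eps)/\eps}\le\inf_\phi[S^i(\phi)+h(\phi)]$.
\end{enumerate}
\end{theorem}

These three statements are equivalent to the large deviations principle with action
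functional $S^i$ \cite[Section 1.2]{DE}. In Regime 1 the functional is explicit.

\begin{theorem}\label{T:Explicit}
In Regime 1 let $r(x)=\int\hat c\,\mu(dy|x)$ and
$q(x)=\int\hat\sigma\hat\sigma^T\mu(dy|x)$. Then $q(x)$ is positive definite, and
\[
S^1(\phi)=\frac12\int_0^T(\dot\phi_t-r(\phi_t))^Tq^{-1}(\phi_t)(\dot\phi_t-r(\phi_t))\,dt
\]
if $\phi$ is absolutely continuous with $\phi_0=x_0$. Otherwise $S^1(\phi)=\infty$.
\end{theorem}

Both theorems are proved at the end of the section. From now on we fix the regime,
drop the index $i$, and write $(X,Y)$ for $(X^\eps,Y^\eps)$.

\subsection{The effective Hamiltonian and the cell problem}

Let $\cM_x$ be the convex set of probability measures $\rP$ on $\cZ\times\cY$ with
finite second moment such that $\int\cL_{z,x}\xi(y)\,\rP(dz\,dy)=0$ for all
$\xi\in\cC^2(\cY)$. Define
\begin{equation}\label{Eq:H}
H(x,p)=\sup_{\rP\in\cM_x}\int\big[p\cdot\lambda(x,y,z)-\tfrac12|z|^2\big]d\rP,\qquad
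L(x,v)=\sup_{p\in\R^m}\,[p\cdot v-H(x,p)].
\end{equation}
For $s\ge0$ and $\xi\in\cC^2(\cY)$ put
\begin{align}
\cH_s[\xi](x,y,p)&=s\cL_x\xi+g\cdot\nabla\xi+p\cdot\hat c
+\tfrac12|\hat\sigma^Tp+\tau^T\nabla\xi|^2\nonumber\\
&=\max_{z\in\cZ}\big\{s\cL_x\xi+(g+\tau z)\cdot\nabla\xi+p\cdot\lambda(x,y,z)-\tfrac12|z|^2\big\}.
\label{Eq:Max}
\end{align}
The maximum is attained at $z=\hat\sigma^Tp+\tau^T\nabla\xi$. We write
$\Phi=\cH_s[0]=p\cdot\hat c+\frac12|\hat\sigma^Tp|^2$.

\begin{definition}
A family $(\xi^\eps)$ in $\cC^2(\cY)$ is a \emph{corrector at $(x,p)$} if, as
$\eps\downarrow0$,
\begin{equation}\label{Eq:Corrector}
\|\xi^\eps\|_{\cC^1}+\gamma_\eps\|\xi^\eps\|_{\cC^2}=O(1),\qquad
\cH_{\gamma_\eps}[\xi^\eps](x,\cdot,p)\to H(x,p)\ \text{ uniformly on }\cY .
\end{equation}
\end{definition}

The first requirement has a consequence that we use twice:
\begin{equation}\label{Eq:Equi}
\begin{gathered}
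(x',p')\mapsto\cH_{\gamma_\eps}[\xi^\eps](x',y,p')\ \text{ is locally bounded and locally Lipschitz,}\\
\text{uniformly in $y$ and in small $\eps$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{L:Corrector}
At every $(x,p)$ the value $H(x,p)$ is finite and a corrector exists. In Regime 1,
$H(x,p)=p\cdot r(x)+\frac12p\cdot q(x)p$, and the corrector can be chosen with
$\|\nabla\xi^\eps\|\to0$.
\end{lemma}

\begin{proof}
We fix $(x,p)$ and omit it from the notation.

\emph{Regime 1.} By (E1), the constraint in $\cM_x$ says exactly that the
$y$-marginal is $\mu$. Maximizing over $z$ for each $y$ gives $H=\int\Phi\,d\mu$,
which is the stated formula. Solve $\cL_x\zeta=H-\Phi$ and take
$\xi^\eps=\zeta/\gamma_\eps$. Then $\cH_{\gamma_\eps}[\xi^\eps]=H+O(1/\gamma_\eps)$.

\emph{Regimes 2 and 3.} For $0<s\le\gamma+1$, (E2) gives $k_s\in\R$ and $\psi_s>0$ with
\[
s^2\cL_x\psi_s+s(g+\tau\hat\sigma^Tp)\cdot\nabla\psi_s+\Phi\psi_s=k_s\psi_s,\qquad\psi_s(0)=1 .
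\]
In terms of $\xi_s=s\ln\psi_s$ this reads $\cH_s[\xi_s]\equiv k_s$. Evaluating at the
extrema of $\psi_s$ gives $|k_s|\le\|\Phi\|$. The function $w\mapsto\psi_s(sw)$ solves
on $\R^n$ the equation with coefficients $\frac12a$, $sf+g+\tau\hat\sigma^Tp$ and
$\Phi-k_s$, all evaluated at $sw$. These are bounded and Lipschitz uniformly in $s$.
Hence (E3) yields
\begin{equation}\label{Eq:Bounds}
\|\nabla\xi_s\|+s\|\nabla^2\xi_s\|\le C
\end{equation}
with $C$ independent of $s$. So $\xi^\eps=\xi_{\gamma_\eps}$ is a corrector once we show
that $k_s\to H$ as $s\to\gamma$.

Let $z_s=\hat\sigma^Tp+\tau^T\nabla\xi_s$. Let $\rP_s$ be the law of $(z_s(y),y)$ under
the invariant measure of $s\cL_x+(g+\tau z_s)\cdot\nabla$. Integrating \eqref{Eq:Max}
gives $k_s=\int[p\cdot\lambda-\frac12|z|^2]\,d\rP_s$. By \eqref{Eq:Bounds} the measures
$\rP_s$ live on a fixed compact set, and their limit points as $s\to\gamma$ belong to
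$\cM_x$. Thus $\limsup k_s\le H$.

Conversely, integrating \eqref{Eq:Max} against any $\rP\in\cM_x$ shows that
$H\le\max_y\cH_\gamma[\xi]$ for every $\xi\in\cC^2(\cY)$. If $\gamma>0$, take $\xi=\xi_s$
and use \eqref{Eq:Bounds} to get $H\le k_s+C|s-\gamma|$. If $\gamma=0$, take
$\xi=\varrho*\xi_s$, where $\varrho$ is a standard mollifier of radius $\sqrt s$. The
expression $\cH_0$ is convex in $\nabla\xi$, and is Lipschitz in $y$ for bounded
$\nabla\xi$. Jensen's inequality therefore gives
\[
\cH_0[\varrho*\xi_s]\le\varrho*\cH_0[\xi_s]+C\sqrt s
=k_s-s\,\varrho*(\cL_x\xi_s)+C\sqrt s\le k_s+C'\sqrt s .
\]
The last step is one integration by parts: $a$ is Lipschitz, $\nabla\xi_s$ is bounded,
and $\int|\nabla\varrho|\le C/\sqrt s$. In both cases $H\le\liminf k_s$.
\end{proof}

\begin{lemma}\label{L:Properties}
\emph{(a)} For every family $(\xi^\eps)$ in $\cC^2(\cY)$,
\[
\limsup_{\eps\downarrow0}\min_y\cH_{\gamma_\eps}[\xi^\eps](x,y,p)\le H(x,p)
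\le\liminf_{\eps\downarrow0}\max_y\cH_{\gamma_\eps}[\xi^\eps](x,y,p).
\]
\emph{(b)} The functions $H$ and $L$ are continuous, $L\ge0$, and
\[
|H(x,p)|\le C(1+|p|^2),\qquad L(x,v)\ge|v|^2/C-C,\qquad
L(x,v)\le C_R(1+|v|^2)\ \text{ for }|x|\le R .
\]
In Regime 1 the matrix $q(x)$ is positive definite.
\end{lemma}

\begin{proof}
(a) Let $(\zeta^\eps)$ be a corrector at $(x,p)$. At a maximum point of
$\xi^\eps-\zeta^\eps$ the gradients agree and the Hessians are ordered, so
$\cH_{\gamma_\eps}[\xi^\eps]\le\cH_{\gamma_\eps}[\zeta^\eps]$ there. At a minimum point
the reverse holds.

(b) Apply (a) at $(x',p')$ to a corrector at $(x,p)$. By \eqref{Eq:Equi},
$H(x',p')\to H(x,p)$ as $(x',p')\to(x,p)$. Next, (a) with $\xi^\eps=0$ gives
$\min_y\Phi\le H\le\max_y\Phi$. Hence $H(x,0)=0$ and $|H|\le C(1+|p|^2)$, which give
the two lower bounds on $L$.

We claim that $H(x,p)\ge|p|^2/C_R-C_R$ for $|x|\le R$. In Regimes 2 and 3 this follows
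from $H\ge\min_y\Phi$. In Regime 1, let $p\ne0$. The vector
$\hat\sigma^Tp=(\sigma^Tp,0)+\tau^T\nabla_y(p\cdot\chi)$ is nonzero at a maximum point
of $p\cdot\chi(x,\cdot)$. Since $\mu$ has full support, $p\cdot q(x)p>0$. Also $q$ is
continuous, because $p\cdot q(x)p=H(x,p)+H(x,-p)$. This proves the claim, and the
upper bound on $L$ follows. For bounded $(x,v)$ the claim also restricts the supremum
defining $L$ to a bounded set, so $L$ is continuous.
\end{proof}

\subsection{The martingale estimate}

Put $\hat X=X+\delta\chi(X,Y)$ in Regime 1 and $\hat X=X$ otherwise. Then
\begin{equation}\label{Eq:Xhat}
\hat X_t=X_t+O(\delta),\qquad
d\hat X_t=[\hat c(X_t,Y_t)+o(1)]\,dt+\sqrt\eps\,[\hat\sigma(X_t,Y_t)+o(1)]\,dZ_t .
\end{equation}
This is clear in Regimes 2 and 3. In Regime 1 apply It\^o's formula to
$\delta\chi(X,Y)$. The term $\gamma_\eps\cL_x\chi$ cancels the drift $\gamma_\eps b$.
The terms containing an $x$-derivative of $\chi$ contribute only $O(\eps+\delta)$ to
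the two brackets.

It follows that for each $N$ there is a compact set $\cK_N\subset\cC([0,T];\R^m)$ with
\begin{equation}\label{Eq:Tight}
\Pb(\hat X\notin\cK_N)\le e^{-N/\eps}\quad\text{for small }\eps .
\end{equation}
Indeed, the drift of $\hat X$ is bounded. Each coordinate of its martingale part is
$\sqrt\eps$ times a Brownian motion run by a clock of bounded speed. The
$\frac14$-H\"older norm of Brownian motion on a bounded interval has Gaussian tails,
so a large H\"older ball will do.

For a bounded progressively measurable $\cZ$-valued process $u$, let
\[
M^u_t=\exp\Big\{\frac1{\sqrt\eps}\int_0^tu_s\cdot dZ_s-\frac1{2\eps}\int_0^t|u_s|^2ds\Big\}.
\]
This is a martingale of mean one. Let $T_R=T\wedge\inf\{t:|X_t|\ge R\}$, and recall
$\Lambda^F$ from \eqref{Eq:Lambda}.

\begin{proposition}\label{P:Key}
Let $F\in\cC^{1,2}([0,T]\times\R^m)$, $R>|x_0|$ and $\eta>0$.
\begin{enumerate}
\item[(a)] For every small $\eps$ there is a bounded progressively measurable $u$
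such that, almost surely,
\[
\big|\Lambda^F_t(X)-\eps\ln M^u_t\big|\le\eta\qquad\text{for all }t\le T_R .
\]
\item[(b)] Let $\bar u(t,x,y)$ be bounded and continuous. Suppose that for each $(t,x)$
some corrector at $(x,\nabla_xF(t,x))$ satisfies
$\hat\sigma^T\nabla_xF+\tau^T\nabla\xi^\eps\to\bar u(t,x,\cdot)$ uniformly on $\cY$. Then
$u$ in \emph{(a)} can be chosen with $|u_t-\bar u(t,X_t,Y_t)|\le\eta$ for all $t\le T$.
\end{enumerate}
\end{proposition}

\begin{proof}
For an It\^o process with $dA=\beta\,dt+\sqrt\eps\,u\cdot dZ$, write $\cU A=u$ and
$\cD A=\beta+\frac12|u|^2$. Then
\begin{equation}\label{Eq:Calculus}
A_t-A_0-\int_0^t\cD A\,ds=\eps\ln M^{\cU A}_t,\qquad
d\,e^{A/\eps}=\frac{e^{A/\eps}}{\eps}\big(\cD A\,dt+\sqrt\eps\,\cU A\cdot dZ\big).
\end{equation}
We construct $A$ close to $F(t,X_t)$ with $\cD A$ close to
$\partial_tF+H(X_t,\nabla_xF)$.

Let $K=[0,T]\times\{|x|\le R\}$. For each $(t,x)\in K$ choose a corrector at
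$(x,\nabla_xF(t,x))$. By \eqref{Eq:Corrector}, \eqref{Eq:Equi} and the continuity of $H$,
it remains accurate to within $\eta$ near $(t,x)$. By compactness, there are open
sets $O_1,\dots,O_J$ covering $K$ and correctors $\xi^\eps_1,\dots,\xi^\eps_J$ such
that, for small $\eps$,
\begin{equation}\label{Eq:Local}
\big|\cH_{\gamma_\eps}[\xi^\eps_j](x,y,\nabla_xF(t,x))-H(x,\nabla_xF(t,x))\big|\le\eta
\qquad\text{on }(O_j\cap K)\times\cY .
\end{equation}
Take nonnegative $\theta_j\in\cC^\infty_c(O_j)$ with $\sum_j\theta_j=1$ on $K$. Put
$\omega=\sqrt{\eps+\delta}$ and
\[
A^j_t=(F+\omega\theta_j)(t,\hat X_t)+\delta\xi^\eps_j(Y_t),\qquad
A_t=\eps\ln\sum_{j=1}^Je^{A^j_t/\eps}.
\]
All estimates below are for $t\le T_R$. Clearly $A_t=F(t,X_t)+o(1)$. We have
\[
d\big(\delta\xi(Y)\big)=(\gamma_\eps\cL_X\xi+g\cdot\nabla\xi)\,dt+\sqrt\eps\,\tau^T\nabla\xi\cdot dZ,
\]
so \eqref{Eq:Xhat} and It\^o's formula give
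\begin{equation}\label{Eq:Aj}
\cD A^j=\partial_tF+\cH_{\gamma_\eps}[\xi^\eps_j](X,Y,\nabla_xF)+o(1),\qquad
\cU A^j=\hat\sigma^T\nabla_xF+\tau^T\nabla\xi^\eps_j+o(1).
\end{equation}
The right sides are evaluated at $(t,X_t,Y_t)$ and are bounded uniformly in $\eps$.
Summing the second identity of \eqref{Eq:Calculus} over $j$ shows that
\begin{equation}\label{Eq:Average}
\cD A=\sum_j\pi_j\,\cD A^j,\qquad\cU A=\sum_j\pi_j\,\cU A^j,\qquad
\text{where }\pi_j=e^{(A^j-A)/\eps},\quad\sum_j\pi_j=1 .
\end{equation}
If $(t,X_t)\notin O_j$, then $\theta_j(t,X_t)=0$, while $\theta_l(t,X_t)\ge1/J$ for some
$l$. Since $\omega/\delta$ and $\omega/\eps$ tend to infinity, in that case
\[
\pi_j\le e^{(A^j-A^l)/\eps}\le e^{-(\omega/J-C\delta)/\eps}=o(1).
\]
So only the indices to which \eqref{Eq:Local} applies matter in \eqref{Eq:Average}, and
\[
\big|\cD A-\partial_tF-H(X,\nabla_xF)\big|\le\eta+o(1).
\]
Let $u=\cU A$ up to time $T_R$ and $u=0$ afterwards. The first identity of
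\eqref{Eq:Calculus} gives $|\Lambda^F_t(X)-\eps\ln M^u_t|\le T\eta+o(1)$. As $\eta$ is
arbitrary, this proves (a).

For (b), use the correctors in the hypothesis. Choose the neighborhoods so small that
also $|\hat\sigma^T\nabla_xF+\tau^T\nabla\xi^\eps_j-\bar u|\le\eta$ on
$(O_j\cap K)\times\cY$ for small $\eps$. Then \eqref{Eq:Aj} and \eqref{Eq:Average} give
$|\cU A-\bar u|\le\eta+o(1)$. After time $T_R$, set $u=\bar u$.
\end{proof}

\subsection{Large deviations for the slow motion}

It remains to express $S$ through $H$ and $L$. For $p\in\cC^1([0,T];\R^m)$, let
$J_p(\phi)$ denote $\Lambda^F_T(\phi)$ for $F=p_t\cdot x$:
\[
J_p(\phi)=p_T\cdot\phi_T-p_0\cdot\phi_0-\int_0^T\big[\dot p_t\cdot\phi_t+H(\phi_t,p_t)\big]dt .
\]
This is a continuous function of $\phi\in\cC([0,T];\R^m)$.

\begin{lemma}\label{L:Action}
If $\phi_0=x_0$, then
\[
S(\phi)=\int_0^TL(\phi_t,\dot\phi_t)\,dt=\sup_pJ_p(\phi),
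\]
where the integral is read as $\infty$ unless $\phi$ is absolutely continuous. If
$\phi_0\ne x_0$, then $S(\phi)=\infty$.
\end{lemma}

\begin{proof}
The last assertion is part of Definition \ref{D:Viable}. Fix $x$ and let
\[
\ell(v)=\inf\Big\{\tfrac12\int|z|^2d\rP:\ \rP\in\cM_x,\ \int\lambda(x,y,z)\,d\rP=v\Big\}.
\]
The function $\ell$ is convex, and its Legendre transform is $H(x,\cdot)$ by
\eqref{Eq:H}. A sequence of measures with bounded cost is tight. The constraints pass
to weak limits, since their integrands grow linearly in $z$, and the cost is lower
semicontinuous. Thus $\ell$ is lower semicontinuous, and the infimum is attained when
it is finite. By convex duality $\ell=L(x,\cdot)$.

Write a measure as in Definition \ref{D:Viable} in the form $\rP_t(dz\,dy)\,dt$.
Differentiate the constraints in $t$, using a countable dense set of test functions.
We find that viability means
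\begin{equation}\label{Eq:Pointwise}
\rP_t\in\cM_{\phi_t},\qquad\int\lambda(\phi_t,y,z)\,d\rP_t=\dot\phi_t
\end{equation}
for almost every $t$. Hence $S(\phi)\ge\int L\,dt$. If $\int L\,dt<\infty$, consider the
pairs $(t,\rP_t)$ that satisfy \eqref{Eq:Pointwise} and have cost
$L(\phi_t,\dot\phi_t)$. They form a Borel set with nonempty $t$-sections. By the
Jankov--von Neumann theorem \cite[Theorem 18.1]{K}, such a set contains the graph of a
Lebesgue measurable map $t\mapsto\rP_t$. This gives a viable pair with cost
$\int L\,dt$.

For absolutely continuous $\phi$ we have
$J_p(\phi)=\int[p_t\cdot\dot\phi_t-H(\phi_t,p_t)]\,dt\le\int L\,dt$. Conversely, suppose
that $\sup_pJ_p(\phi)<\infty$. Since $H\le C(1+|p|^2)$, the functional
$p\mapsto\int\dot p\cdot\phi\,dt$ on $\cC^1_c((0,T);\R^m)$ is bounded for the $L^2$ norm.
So $\phi\in W^{1,2}$, and $J_p(\phi)$ extends continuously to $p\in L^2$ with the same
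supremum. Enumerate $\mathbb Q^m$, starting with $0$. Let $p_t$ maximize
$p\cdot\dot\phi_t-H(\phi_t,p)$ among the first $k$ points. By monotone convergence,
$J_p(\phi)$ increases to $\int L\,dt$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LDP}]
Let $B(\phi,\rho)$ denote the open ball in $\cC([0,T];\R^m)$.

Part (i). The level sets are closed because $S=\sup_pJ_p$ on $\{\phi_0=x_0\}$. They are
bounded in $W^{1,2}$ by Lemma \ref{L:Properties}. Hence they are compact by the
Arzel\`a--Ascoli theorem.

Part (ii). We first show that if $s<S(\phi)$, then for all small $\rho$,
\begin{equation}\label{Eq:Upper}
\Pb(X\in B(\phi,\rho))\le e^{-s/\eps}\quad\text{for small }\eps .
\end{equation}
This is trivial if $\phi_0\ne x_0$. Otherwise choose $p$, $\eta>0$ and $\rho<1$ such that
$J_p\ge s+\eta$ on $B(\phi,\rho)$. Apply Proposition \ref{P:Key} with $F=p_t\cdot x$ and
$R=\|\phi\|+1$. On the event in \eqref{Eq:Upper} we have $M^u_T\ge e^{s/\eps}$, so
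Markov's inequality proves the claim.

Let $I=\inf(S+h)$, $N=I+\|h\|$ and $\eta>0$. For each $\phi\in\cK_N$ use
\eqref{Eq:Upper}, with $s=I-h(\phi)-\eta$, and the continuity of $h$. They give
$\rho=\rho(\phi)>0$ such that
\[
\E\big[e^{-h(X)/\eps};\,X\in B(\phi,2\rho)\big]\le e^{-(I-2\eta)/\eps}\quad\text{for small }\eps .
\]
Finitely many balls $B(\phi,\rho)$ cover $\cK_N$. For small $\eps$, if $\hat X\in\cK_N$
then $X$ lies in one of the doubled balls. By \eqref{Eq:Tight} the event
$\{\hat X\notin\cK_N\}$ contributes at most $e^{-I/\eps}$. Summing and letting
$\eta\downarrow0$ proves (ii).

Part (iii). Let $\phi\in\cC^1$ with $\phi_0=x_0$, and let $0<\rho,\eta<1$. Put
\[
S_\rho=\int_0^T\max_{|x-\phi_t|\le\rho}L(x,\dot\phi_t)\,dt,\qquad
F(t,x)=-(S_\rho+1)\frac{|x-\phi_t|^2}{\rho^2}.
\]
Since $\partial_tF=-\nabla_xF\cdot\dot\phi_t$, the definition of $L$ gives
\[
-\partial_tF-H(x,\nabla_xF)\le L(x,\dot\phi_t).
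\]
Let $T'=T\wedge\inf\{t:|X_t-\phi_t|\ge\rho\}$. As $L\ge0$, we get
$\Lambda^F_{T'}(X)\le F(T',X_{T'})+S_\rho$. The right side never exceeds $S_\rho$, and it
equals $-1$ when $X\notin B(\phi,\rho)$. Proposition \ref{P:Key}, with $R=\|\phi\|+1$, and
optional stopping now give
\[
1=\E M^u_{T'}\le e^{(S_\rho+\eta)/\eps}\,\Pb(X\in B(\phi,\rho))+e^{(\eta-1)/\eps}.
\]
The last term tends to zero and $\eta$ is arbitrary. Therefore
\[
\limsup_{\eps\downarrow0}-\eps\ln\E e^{-h(X)/\eps}\le S_\rho+\sup_{B(\phi,\rho)}h .
\]
As $\rho\downarrow0$ the right side tends to $S(\phi)+h(\phi)$, because $L$ is continuous.
Finally, every path of finite action lies in $W^{1,2}$, and is a limit in $W^{1,2}$ of
$\cC^1$ paths starting at $x_0$. Along such a sequence $S+h$ converges, by the
continuity and quadratic growth of $L$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Explicit}]
By Lemmas \ref{L:Corrector} and \ref{L:Properties},
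$L(x,v)=\frac12(v-r(x))^Tq^{-1}(x)(v-r(x))$. Apply Lemma \ref{L:Action}.
\end{proof}

\begin{remark}
In Regimes 2 and 3 we used only that the coefficients are bounded and Lipschitz and
that $\sigma\sigma^T$ and $a$ are uniformly positive definite. No estimate depends on
$y_0$, which may therefore vary with $\eps$. Taking $f=b$, $g=c$, $\tau=(\sigma,0)$ and
$y_0=x_0/\delta$ settles the conjecture of \cite{DS} as well.
\end{remark}

\section{Importance sampling}\label{S:IS}

The system is time homogeneous, so we may take the initial time to be $0$. Let
$h:\R^m\to(-\infty,\infty]$ be Borel and bounded below, and put
\[
\theta(\eps)=\E e^{-h(X_T)/\eps},\qquad G(0,x_0)=\inf_\phi\,[S(\phi)+h(\phi_T)] .
\]
Given a bounded feedback control $\bar u(t,x,y)$, we also write $\bar u$ for the process
$\bar u(t,X_t,Y_t)$. One simulates under $d\bar\Pb=M^{\bar u}_Td\Pb$ and uses the unbiased
estimator $e^{-h(X_T)/\eps}/M^{\bar u}_T$. Its second moment under $\bar\Pb$ is
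\[
Q^\eps(\bar u)=\E\big[e^{-2h(X_T)/\eps}/M^{\bar u}_T\big].
\]

The control in \cite{S} is built from a pair $(\bar\xi,\bar H)$. In Regime 1 we set
$\bar\xi=0$ and $\bar H(x,p)=p\cdot r(x)-\frac12p\cdot q(x)p$. In Regimes 2 and 3 the
pair is a solution of the cell problem
\begin{equation}\label{Eq:Cell}
\gamma\cL_x\bar\xi+g\cdot\nabla_y\bar\xi+p\cdot(\gamma b+c)
-\tfrac12|\sigma^Tp+\tau_1^T\nabla_y\bar\xi|^2-\tfrac12|\tau_2^T\nabla_y\bar\xi|^2=\bar H(x,p).
\end{equation}

\begin{definition}
A continuously differentiable function $\bar U(t,x)$ is a \emph{subsolution} if
$\bar U(T,\cdot)\le h$ and $\partial_t\bar U+\bar H(x,\nabla_x\bar U)\ge0$ on
$(0,T)\times\R^m$.
\end{definition}

\begin{condition}\label{C:3}
$\bar U\in\cC^{1,2}([0,T]\times\R^m)$ and $\nabla_x\bar U$ is bounded. For each $(x,p)$,
$\bar\xi(x,\cdot,p)\in\cC^2(\cY)$. The gradient $\nabla_y\bar\xi$ is continuous in
$(x,y,p)$, and it is bounded when $p$ ranges over a bounded set.
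\end{condition}

This is weaker than Conditions 4.2 and 4.7 of \cite{S}. In particular, no derivative of
$\bar\xi$ in $x$ or $p$ is required. In each regime, the control of \cite{S} is
\begin{equation}\label{Eq:Control}
\bar u(t,x,y)=-\hat\sigma^T(x,y)\nabla_x\bar U(t,x)
-\tau^T(x,y)\nabla_y\bar\xi\big(x,y,\nabla_x\bar U(t,x)\big).
\end{equation}

\begin{theorem}\label{T:IS}
Assume Conditions \ref{C:1} and \ref{C:3} and, in Regime 1, Condition \ref{C:2}. Let
$\bar U$ be a subsolution and let $\bar u$ be given by \eqref{Eq:Control}. Then, in each
of the three regimes,
\begin{equation}\label{Eq:IS}
\liminf_{\eps\downarrow0}-\eps\ln Q^\eps(\bar u)\ge\bar U(0,x_0)
+\liminf_{\eps\downarrow0}-\eps\ln\theta(\eps).
\end{equation}
In particular, if $h$ is bounded and continuous, then
\begin{equation}\label{Eq:ISG}
\liminf_{\eps\downarrow0}-\eps\ln Q^\eps(\bar u)\ge\bar U(0,x_0)+G(0,x_0).
\end{equation}
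\end{theorem}

\begin{proof}
In Regimes 2 and 3, equation \eqref{Eq:Cell} says that $\xi=-\bar\xi(x,\cdot,p)$ satisfies
$\cH_\gamma[\xi](x,\cdot,-p)\equiv-\bar H(x,p)$. By Lemma \ref{L:Properties}(a),
$\bar H(x,p)=-H(x,-p)$, and the constant family $\xi^\eps=\xi$ is a corrector at $(x,-p)$.
In Regime 1, Lemma \ref{L:Corrector} gives the same identity for $\bar H$, and correctors
whose gradients tend to zero. In all cases Proposition \ref{P:Key}(b) applies to
$F=-\bar U$ and $\bar u$. Moreover, the subsolution property gives
\begin{equation}\label{Eq:Sub}
\Lambda^F_T(X)=\bar U(0,x_0)-\bar U(T,X_T)
+\int_0^T\big[\partial_t\bar U+\bar H(X_t,\nabla_x\bar U)\big]dt\ge\bar U(0,x_0)-h(X_T).
\end{equation}

Below, $C$ depends only on $T$, $\|\bar u\|$ and a lower bound for $h$. Let $k\ge1$, and
let $u$ satisfy $|u-\bar u|\le D$ with $D\le1+\|\bar u\|$. The identity
\[
\Big(\frac{M^u_T}{M^{\bar u}_T}\Big)^k=M_T^{k(u-\bar u)}
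\exp\Big\{\frac1{2\eps}\int_0^T\big[k^2|u-\bar u|^2-k(|u|^2-|\bar u|^2)\big]dt\Big\}
\]
shows that
\begin{equation}\label{Eq:Ratio}
\E\big(M^u_T/M^{\bar u}_T\big)^k\le e^{Ck^2D/\eps}.
\end{equation}

Fix $N$. By the Cauchy--Schwarz inequality and \eqref{Eq:Ratio} with $u=0$ and $k=2$, the
event $\{\|X\|\ge R\}$ contributes at most $e^{C/\eps}\Pb(\|X\|\ge R)^{1/2}$ to
$Q^\eps(\bar u)$. By \eqref{Eq:Tight} we can fix $R>|x_0|$ so that this is at most
$e^{-N/\eps}$ for small $\eps$.

Let $0<\eta<1$ and take $u$ from Proposition \ref{P:Key}(b). On $\{\|X\|<R\}$,
inequality \eqref{Eq:Sub} gives $e^{-h(X_T)/\eps}\le e^{(\eta-\bar U(0,x_0))/\eps}M^u_T$.
Hence
\[
Q^\eps(\bar u)\le e^{-N/\eps}+e^{(\eta-\bar U(0,x_0))/\eps}\,
\E\big[e^{-h(X_T)/\eps}M^u_T/M^{\bar u}_T\big].
\]
Apply H\"older's inequality with exponents $k/(k-1)$ and $k>1$. By \eqref{Eq:Ratio} with
$D=\eta$, and since $h$ is bounded below, the last expectation is at most
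\[
e^{(Ck\eta+C/k)/\eps}\,\theta(\eps)^{1-1/k}.
\]
Let $\eps\downarrow0$, then $\eta\downarrow0$, then $k\to\infty$, and finally $N\to\infty$.
This proves \eqref{Eq:IS}. Theorem \ref{T:LDP}(ii) then gives \eqref{Eq:ISG}.
\end{proof}

The same inequality covers probabilities. The next statement is given without proof in
\cite[Proposition 4.4]{S}.

\begin{proposition}
Let $A\subset\R^m$ be a Borel set such that $S$ has the same infimum over
$\{\phi_T\in\bar A\}$ as over $\{\phi_T\in A^\circ\}$. Let $h=0$ on $A$ and $h=\infty$
elsewhere. Under the assumptions of Theorem \ref{T:IS}, inequality \eqref{Eq:ISG} holds.
\end{proposition}

\begin{proof}
Here $\theta(\eps)\le\Pb(X_T\in\bar A)$, and the common infimum equals $G(0,x_0)$. Combine
\eqref{Eq:IS} with the large deviations upper bound for the closed set
$\{\phi_T\in\bar A\}$.
\end{proof}

\section{Example}\label{S:Example}

Consider Regime 3 with $\sigma\sigma^T$ equal to the identity, $g=0$ and $\tau_1=0$. Let
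$\tau_2$ depend on $x$ and let $m\ge2$, so that the restriction in \cite{S} fails. For
every $y$, the point mass at $((\sigma^Tp,0),y)$ belongs to $\cM_x$. Together with
$H\le\max_y\Phi$, this gives
\[
H(x,p)=\tfrac12|p|^2+\max_yp\cdot c(x,y),\qquad
S^3(\phi)=\frac12\int_0^T\operatorname{dist}\big(\dot\phi_t,\operatorname{conv}c(\phi_t,\cY)\big)^2dt
\]
for absolutely continuous $\phi$ with $\phi_0=x_0$. Unless $c(x,\cdot)$ is constant,
$H(x,\cdot)$ has a corner at $p=0$. Thus the tilt $p$ does not determine a velocity. This
is why it matters that the proof of Theorem \ref{T:LDP}(iii) never identifies the limit
of the tilted process.

\section{Conclusions}\label{S:Conclusions}

The regime enters the argument only through the correctors, the coercivity of $H$, and
the change of variable \eqref{Eq:Xhat}. Correctors are needed only at finitely many frozen
points, so their dependence on the slow variable plays no role. Once they are glued as in
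Proposition \ref{P:Key}, the two large deviations bounds and the importance sampling bound
come from three choices of the test function.

\end{document}
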